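\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\Sn}{\mathbf{S}_N}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\Dp}{\mathrm{D}}
\newcommand{\SSS}{\mathrm{SSS}}
\newcommand{\DDD}{\mathrm{DDD}}
\newcommand{\DSS}{\mathrm{DSS}}
\newcommand{\DDS}{\mathrm{DDS}}
\newcommand{\SDS}{\mathrm{SDS}}
\newcommand{\DpS}{\Dp\psi\Sp}
\newcommand{\pDS}{\psi\Dp\Sp}
\newcommand{\Cyc}{\mathsf{C}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\CIR}{\mathcal{C}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Ws}{W^{\mathrm{s}}}
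\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}

\begin{document}

\title[Almost Globally Attracting Heteroclinic Cycles]{Almost Globally Attracting Heteroclinic Cycles of Localized Frequency Synchrony for Populations of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Populations of identical phase oscillators with nonpairwise coupling can take turns in synchronizing and desynchronizing. Bick proved that three populations of two or three oscillators support a robust heteroclinic cycle that organizes such switching. We construct this cycle for populations of every size and prove that it attracts Lebesgue almost every initial condition in the entire phase space. The coupling functions are explicit, and the result persists under small equivariant perturbations. It holds for any two distinct strengths of the coupling to the preceding and to the following population. For equal strengths, no cycle of this type attracts almost every initial condition.
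\end{abstract}

\maketitle

\section{Introduction}

A network of identical oscillators need not settle into a single pattern of synchrony. If the oscillators are grouped into populations, one population may run at a different frequency from the others, and this role may be passed on without any external input. Invariant sets with such localized frequency synchrony are known as weak chimeras~\cite{AB}, and a heteroclinic cycle between them is a natural mechanism for the switching. To account for what typical trajectories do, however, the cycle has to attract them.

Bick~\cite{Bick18} introduced a ring of three populations of $N$ phase oscillators with nonpairwise interactions in which this switching occurs. In~\cite{Bick19} he proved that for $N=2$ and $N=3$ there are coupling functions for which the ring has a robust heteroclinic cycle between sets with localized frequency synchrony. These cycles are dissipative, an eigenvalue condition which suggests attraction but does not prove it. For $N=2$, Bick and Lohse~\cite{BL} determined when the cycle is asymptotically stable. Two questions were left open in~\cite{Bick19}: whether such cycles exist for $N>3$, and whether for $N\geq3$ trajectories converge to the closure of the set of connections. For $N\ge 3$ the unstable manifolds are no longer curves and run into further saddles, so the criteria of~\cite{KM,AC} do not apply. In the limit of infinite populations, local stability results were obtained in~\cite{BBK}.

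Here we prove existence and attraction for every $N\geq 2$, and the attraction is global. Let $K^-$ and $K^+$ be the strengths with which a population is coupled to its two neighbors. Whenever $K^-\neq K^+$, we give explicit coupling functions for which the cycle exists (Theorem~\ref{thm:exist}) and \emph{almost every trajectory of the network converges to the closure of the set of connections and visits all six saddles in turn} (Theorem~\ref{thm:main}). Both statements are robust. Our setting differs from that of~\cite{Bick19} in two respects: there the two strengths are taken to be equal, and our cycles are not dissipative. Proposition~\ref{prop:sharp} shows that the first difference is forced by almost global attraction, and so is the second if the strengths are within a factor of two.

The proof uses no return maps. It rests on a volume estimate in the spirit of Rantzer's density functions~\cite{Ra}; see~\cite{KWL} for an application of these to a planar heteroclinic cycle. Our density is built from the potential of Watanabe and Strogatz~\cite{WS,CEM}, in the form of a product of sines used in~\cite{ABB,Bick19}. We also use that sinusoidal coupling preserves cross-ratios~\cite{WS,MMS}. That the structure of sinusoidal coupling should help for large populations was suggested in~\cite{Bick19}. The higher harmonics in our coupling form a smoothed sawtooth, modeled on the discontinuous monotone couplings of Mauroy and Sepulchre~\cite{MS}. Near full synchrony we adapt the classical Lyapunov function for three competing species~\cite{ML,SSW}.

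The paper is organized as follows. Section~\ref{sec:prelim} introduces the networks and the coupling functions. In Section~\ref{sec:exist} we construct the cycle, and in Section~\ref{sec:attr} we prove that it attracts almost every trajectory. Section~\ref{sec:sharp} treats equal coupling strengths and dissipativity, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heteroclinic cycles and attraction}

A \emph{heteroclinic cycle} $\Cyc=(\xi_1,\dotsc,\xi_\ell)$ of an equivariant vector field is a cyclic sequence of hyperbolic equilibria with $\Wu(\xi_i)\cap\Ws(\xi_{i+1})\neq\emptyset$. It is \emph{robust} if it persists under small equivariant perturbations. Its \emph{heteroclinic chain} (cf.~\cite{AC,Bick19}) is the set of all these connections,
\[\Hf(\Cyc)=\bigcup_i\Wu(\xi_i)\cap\Ws(\xi_{i+1}).\]
The saddle value $\nu(\xi)$ is the weakest rate of contraction at $\xi$ divided by the strongest rate of expansion. The cycle is \emph{dissipative} if $\prod_i\nu(\xi_i)>1$.

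\begin{defn}
The cycle $\Cyc$ is \emph{almost globally attracting} if, for Lebesgue almost every initial condition, there is a symmetric copy of $\Cyc$ such that the $\omega$-limit set contains all its equilibria and lies in the closure of its heteroclinic chain.
\end{defn}

\subsection{Phase oscillator networks with nonpairwise interactions}

Let $\Tor=\R/2\pi\Z$ and let $\theta_{\sigma,k}\in\Tor$ be the phase of oscillator $k\in\{1,\dotsc,N\}$ in population $\sigma\in\Z/3\Z$. The network of~\cite{Bick19} is
\begin{equation}\label{eq:net}
\begin{split}
\dot\theta_{\sigma,k}=\omega+\sum_{j\neq k}\Big(&g_2(\theta_{\sigma,j}-\theta_{\sigma,k})-K^-G_4(\theta_{\sigma-1};\theta_{\sigma,j}-\theta_{\sigma,k})\\
&+K^+G_4(\theta_{\sigma+1};\theta_{\sigma,j}-\theta_{\sigma,k})\Big),
\end{split}
\end{equation}
where $K^\pm>0$, the functions $g_2,g_4:\Tor\to\R$ are smooth, and
\[G_4(\theta_\sigma;\phi)=\frac1{N^2}\sum_{m,n=1}^Ng_4(\theta_{\sigma,m}-\theta_{\sigma,n}+\phi).\]
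Reversing the order of the populations and the sign of $g_4$ exchanges $K^+$ and $K^-$. We may therefore assume that $\kappa:=K^+-K^-\geq0$.

The network is equivariant under the group $(\Sn\times\Tor)^3$ of permutations and phase shifts within populations. We factor out the phase shifts and write $\psi_\sigma$ for the reduced state of population~$\sigma$. Equilibria and limit sets refer to this reduced system. The cyclic order of the phases in a population is preserved~\cite{AS}. Hence, after discarding a null set and relabeling, each population lies in the open simplex
\[\CIR=\Big\{\Delta_1,\dotsc,\Delta_N>0,\ \sum_k\Delta_k=2\pi\Big\}\]
of \emph{gaps} $\Delta_k=\theta_{k+1}-\theta_k$, where $\theta_{N+1}=\theta_1+2\pi$. Its centroid is the splay state~$\Dp$, and each of its vertices represents the synchronized state~$\Sp$. By symmetry, a population at $\Sp$ or $\Dp$ stays there. Thus words such as $\DSS$ denote equilibria, and words such as $\DpS$ denote invariant subspaces in which one population is free.

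The asymptotic average frequency of an oscillator is $\lim_{t\to\infty}\theta_{\sigma,k}(t)/t$, for a lift of the phase to~$\R$. An invariant set has \emph{localized frequency synchrony} if on it these limits agree within each population but differ between two populations.

\subsection{The coupling functions}\label{sec:coupling}

In Sections~\ref{sec:exist} and~\ref{sec:attr} we fix $N\geq2$ and $0<K^-<K^+$. Set
\begin{equation}\label{eq:const}
\mu=\frac{\kappa}{N^4K^+},\qquad \gamma=\frac{12N^2}{\mu},\qquad \delta=\frac{\mu}{5N^4},\qquad c=700N^2\sqrt{\frac{K^+}{\mu K^-}}.
\end{equation}
Let $\eta$ be a smooth even probability density on $\Tor$ that is supported in $[-\delta,\delta]$, constant on $[-\frac\delta2,\frac\delta2]$, and nonincreasing on $[0,\pi]$. Let $h$ be the odd function on $\Tor$ with $h'=1-2\pi\eta$, and put $\beta=-h'(0)>0$. For $r>0$ our coupling functions are
\begin{equation}\label{eq:coupling}
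g_2=\frac{\kappa w+rh}{N},\qquad g_4=-\frac wN,\qquad\text{where } w(\phi)=\sin\phi+c\cos\phi.
\end{equation}

For a single population write $z_k=e^{i\theta_k}$ and
\[Z=\frac1N\sum_kz_k,\qquad R=|Z|,\qquad u=1-R^2=\frac1{N^2}\sum_{j<k}|z_j-z_k|^2.\]
Define vector fields $f$ and $H$ by $f_k=\frac1N\sum_jw(\theta_j-\theta_k)$ and $H_k=\frac1N\sum_jh(\theta_j-\theta_k)$. Since $G_4(\theta_\sigma;\phi)=-R_\sigma^2w(\phi)/N$, the reduced network is the case $P=0$ of
\begin{equation}\label{eq:red}
\dot\psi_\sigma=a_\sigma f(\psi_\sigma)+rH(\psi_\sigma)+P_\sigma(\psi),\qquad a_\sigma=K^+u_{\sigma+1}-K^-u_{\sigma-1}.
\end{equation}
To obtain robustness, we let $P$ be any smooth $(\Sn\times\Tor)^3$-equivariant vector field on $\Tor^{3N}$ with $\|P\|_{C^2}\leq r^3$. With $U=\sum_\sigma u_\sigma$ and $Q=\sum_\sigma u_\sigma u_{\sigma+1}$ we have
\begin{equation}\label{eq:sums}
\sum_\sigma a_\sigma=\kappa U,\qquad \sum_\sigma a_\sigma u_\sigma=\kappa Q.
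\end{equation}

Throughout, $C$ and $b$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $N$, $K^\pm$ and $\eta$. We always take $r$ small in terms of these data. The meaning of ``large $t$'' or ``large $n$'' may also depend on $r$ and on the trajectory. We write $YF$ for the derivative of a function $F$ along a vector field~$Y$.

\section{Heteroclinic Cycles for Populations of Any Size}\label{sec:exist}

\subsection{A single population}

On $\CIR$ define
\[L=-\frac1N\sum_k\log\frac{\sin(\Delta_k/2)}{\sin(\pi/N)},\qquad d=-\frac12\log u,\qquad s=L-d.\]
The potential $L$ is large near the boundary of $\CIR$, and $d$ is large near $\Sp$. Their difference $s$ is large if some gap is much smaller than the diameter of the population. Since $|z_j-z_k|\leq N\sqrt u$, we have $s\geq-C$.

Put $x_k=\Delta_k-2\pi/N$. The second derivative of $-\log\sin(\Delta/2)$ is at least $\frac14$, so $L$ is convex and $L\geq|x|^2/(8N)$. As $R\leq\sum_k|x_k|$, it follows that
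\begin{equation}\label{eq:RL}
R^2\leq8N^2L.
\end{equation}

Let $Y$ be a smooth $(\Sn\times\Tor)$-equivariant vector field on $\Tor^N$. Since $Y_j=Y_k$ wherever $\theta_j=\theta_k$, the rates
\[m_{jk}=Y\log|z_j-z_k|=\tfrac12\cot\big(\tfrac{\theta_j-\theta_k}2\big)(Y_j-Y_k)\]
extend to $\Tor^N$ with $C^1$ norm $O(\|Y\|_{C^2})$. At $\Sp$ they all equal the unique eigenvalue $\lambda$ of the reduced linearization. Both $-YL$ and $-Yd$ are weighted means of the $m_{jk}$. Hence
\begin{equation}\label{eq:nearS}
YL,\ Yd=-\lambda+O(\|Y\|_{C^2}\sqrt u).
\end{equation}
Here $\lambda=-1$ for $f$ and $\lambda=\beta$ for $H$. Moreover, $Y\Delta_k=O(\|Y\|_{C^2}\Delta_k)$. As $Y$ and $\nabla L$ vanish at $\Dp$, also $YL=O(\|Y\|_{C^2}\min(1,L))$.

\begin{lem}\label{lem:f}
We have $fL=R^2$ and $\dv f+(N-1)fL=u$.
\end{lem}

\begin{proof}
From $f_k=\Imp((1+ic)Z\bar z_k)$ we obtain
\begin{equation}\label{eq:mf}
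m_{jk}=-\tfrac12\Rep\big((1+ic)Z(\bar z_j+\bar z_k)\big).
\end{equation}
Averaging over consecutive pairs gives $fL=R^2$. Furthermore $\dv f=-\frac1N\sum_{j\neq k}\cos(\theta_j-\theta_k)=1-NR^2$.
\end{proof}

The corresponding quantity for $H$ is the bounded function
\[q=\dv H+(N-1)HL.\]
Call a configuration \emph{separated} if every gap is at most $\delta/(2N)$ or at least $\pi/N$, and at least two gaps are of the second kind.

\begin{lem}\label{lem:H}
\begin{enumerate}[(i)]
\item $H\Delta_k\geq\Delta_k$ if $\Delta_k\leq\pi/N$, and $Hx=-x$ near $\Dp$.
\item $HL\leq-\min(\gamma,L)$ on $\CIR$.
\item $q\geq0$ near $\Sp$.
\item Separated configurations satisfy $q\geq-2N^2$ and $u\geq4N^{-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:gap}
H\Delta_k=-\Delta_k+\frac{2\pi}N\sum_j\int_{\theta_k}^{\theta_{k+1}}\eta(\theta_j-\phi)\,\mathrm d\phi\ \geq\ -\Delta_k+\frac{2\pi}N\min\Big(1,\frac{\Delta_k}\delta\Big),
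\end{equation}
where the inequality keeps only the terms $j=k,k+1$. If all gaps are at least $\delta$, then equality holds and $Hx=-x$. This gives~(i). By convexity it also gives $HL\leq-L$ in that case.

For the rest of~(ii), note that $m_{k,k+1}\geq-1$ for all $k$. For $\Delta_k\leq\pi$ this follows from $H\Delta_k\geq-\Delta_k$. For $\Delta_k>\pi$ it follows in the same way for $2\pi-\Delta_k$, which is the sum of the other gaps. If $\Delta_k<\delta$, then~\eqref{eq:gap} gives $m_{k,k+1}\geq\frac12(\frac{2\pi}{N\delta}-1)$. Thus $-HL\geq\frac{\pi}{N^2\delta}-1\geq\gamma$.

Near $\Sp$ the field $H$ expands all phase differences linearly at rate $\beta$. There $\dv H=(N-1)\beta$ and $m_{jk}\leq\beta$, which proves~(iii).

A separated configuration consists of clusters of sizes $n_i$ and diameters at most $\delta/2$, at mutual distances greater than $\delta$. With $\Pi=\frac{\beta+1}N\sum_in_i(n_i-1)$ we have $\dv H=\Pi-(N-1)$. Each of the $n_i-1$ gaps within cluster $i$ has $m_{k,k+1}\leq(\beta+1)n_i/N$. The other gaps lie in $[\frac\pi N,2\pi-\frac\pi N]$ and satisfy $|H\Delta_k|\leq2\pi$, so for them $m_{k,k+1}\leq2N$. Therefore
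\[q\geq\Pi-(N-1)-\tfrac{N-1}N(\Pi+2N^2)\geq-2N^2.\]
A gap between clusters has chord length at least $2/N$, so $u\geq4N^{-4}$.
\end{proof}

It will be important that the bounds in~(iv) do not depend on $\delta$. For the network~\eqref{eq:red}, the estimates so far give
\begin{align}
\dot L_\sigma&=a_\sigma(1-u_\sigma)-r\beta+O(r\sqrt{u_\sigma}+r^3),\label{eq:Ldot}\\
\dot d_\sigma&=a_\sigma\big(1+O(\sqrt{u_\sigma})\big)-r\beta\big(1+O(\sqrt{u_\sigma})\big)+O(r^3),\label{eq:ddot}\\
\dot L_\sigma&\leq a_\sigma R_\sigma^2-\tfrac34r\min(\gamma,L_\sigma).\label{eq:Lup}
\end{align}
In particular, $\dot L_\sigma$ and $\dot d_\sigma$ are bounded. By~\eqref{eq:RL} and~\eqref{eq:Lup},
\begin{equation}\label{eq:descent}
\dot L_\sigma\leq-\tfrac r2\min(\gamma,L_\sigma)\qquad\text{whenever }u_{\sigma+1}\leq r^3.
\end{equation}

For $N\geq3$, let $E$ be the set of configurations in which at least $N-1$ phases coincide. It consists of $N$ edges of $\overline\CIR$, and $R\geq\frac13$ on $E$. Let $\Xi$ be the vector of all logarithmic cross-ratios
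\[\log\frac{|z_i-z_j||z_k-z_l|}{|z_i-z_k||z_j-z_l|}\qquad(i,j,k,l\text{ distinct}),\]
minus their values at $\Dp$; for $N=3$ put $\Xi=0$. The set $\Mob=\{\psi\in\CIR:\Xi=0\}$ is the two-dimensional orbit of $\Dp$ under the M\"obius transformations of the disk.

\begin{lem}\label{lem:cross}
Let $N\geq3$.
\begin{enumerate}[(i)]
\item $f\Xi=0$, and along~\eqref{eq:red} we have $|\dot\Xi_\sigma|\leq Cr\dist(\psi_\sigma,E)$.
\item If $|\Xi|\leq2$, then $\dist(\psi,E)\leq Ce^{-L/2}$.
\item $R>0$ on $\Mob\smallsetminus\{\Dp\}$, and $|x|\leq C(|\Xi|+R)$ near $\Dp$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $Y\Xi$ are $m_{ij}+m_{kl}-m_{ik}-m_{jl}$. For $Y=f$ they vanish by~\eqref{eq:mf}. For any equivariant $Y$ they vanish by symmetry where $z_j=z_k$ or $z_i=z_l$, and hence on $E$. As the $m_{jk}$ are Lipschitz, (i) follows.

For~(ii), let $z_i,z_j$ be a closest pair, at distance $\ell\leq Ce^{-L}$. Any two other points satisfy $|z_i-z_k||z_j-z_l|\leq C\ell$. Thus all points but at most one are within $C\sqrt\ell$ of $z_i$.

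Up to rotation, the points of $\Mob$ are $z_k=(\zeta^k+\alpha)/(1+\bar\alpha\zeta^k)$ with $\zeta=e^{2\pi i/N}$ and $|\alpha|<1$. Expanding in powers of $\zeta^k$ and averaging over $k$ gives
\[|Z-\alpha|\leq\frac{(1-|\alpha|^2)|\alpha|^{N-1}}{1-|\alpha|^N}\leq|\alpha|^2.\]
So $Z\neq0$ for $\alpha\neq0$, and $\mathrm dZ$ is injective on $T_\Dp\Mob$. This space is the kernel of $\mathrm d\Xi$ at $\Dp$, because three phases and the cross-ratios determine the other phases smoothly. Hence $(\Xi,Z)$ is an immersion at $\Dp$.
\end{proof}

\subsection{Local dynamics}

We state the next two lemmas for $\DSS$ and $\DDS$. They hold equally for the cyclic permutations of these words.

\begin{lem}\label{lem:local}
The equilibria $\DSS$ and $\DDS$ are hyperbolic saddles with $\Wu(\DSS)\subset\DpS$ and $\Wu(\DDS)\subset\pDS$. Both have localized frequency synchrony.
\end{lem}

\begin{proof}
The vector $(a_1,a_2,a_3)$ equals $(0,-K^-,K^+)$ at $\DSS$ and $(K^+,-K^-,\kappa)$ at $\DDS$. The Jacobian has one diagonal block for each population. At $\Sp$ this block is the scalar $-a_\sigma+O(r)$. At $\Dp$ it is circulant. The field $f$ has the eigenvalues $(1\pm ic)/2$ there, together with $N-3$ zeros; for $N=2$ it has the single eigenvalue~$1$. By Lemma~\ref{lem:H}(i), each eigenvalue $\lambda$ of $f$ gives an eigenvalue $a_\sigma\lambda-r+O(r^3)$ of the block. This proves the first claim.

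By~\eqref{eq:net}, the frequency of a population at one of these equilibria is
\begin{equation}\label{eq:freq}
\omega+\tfrac{N-1}Nca_\sigma+O(r)\quad\text{at }\Sp,\qquad \omega-\tfrac1Nca_\sigma+O(r)\quad\text{at }\Dp.
\end{equation}
At both saddles the first two populations have different frequencies.
\end{proof}

\subsection{Global dynamics}

The dynamics on $\DpS$ and $\pDS$ are given by vector fields $Y^-$ and $Y^+$, respectively, with $Y^\pm=\pm K^\pm f+O(r)$ in $C^2$. On an edge of $E$, let $\chi\in(0,2\pi)$ be the phase of the single oscillator relative to the cluster. Then
\begin{equation}\label{eq:edge}
f\chi=-2\sin^2\tfrac\chi2\,\big(\cot\tfrac\chi2+\tfrac{N-2}Nc\big),\qquad u\leq\sin^2\tfrac\chi2.
\end{equation}
For $N=2$ this reads $f\chi=-\sin\chi$. In that case $Y^\pm$ have no equilibria besides $\Sp$ and $\Dp$, and all of $\CIR$ is a connection.

\begin{lem}\label{lem:conn}
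Let $N\geq3$.
\begin{enumerate}[(i)]
\item For $Y^-$, the closure of $\Wu(\Sp)\cap\Ws(\Dp)$ contains every point of $\overline\CIR$ whose backward trajectory tends to $E$.
\item For $Y^+$, every trajectory in $\Wu(\Dp)\smallsetminus\{\Dp\}$ tends to $E$, and the closure of $\Wu(\Dp)\cap\Ws(\Sp)$ contains $\Wu(\Dp)\cup E$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:edge}, the field $f$ has exactly one equilibrium $p_k\neq\Sp$ on each edge of $E$, with eigenvalue $1$ along the edge. By symmetry, the directions that split the cluster share one eigenvalue $\lambda$. It is negative, since $R^2=fL=-\frac{N-2}N\lambda$ at $p_k$. Thus $p_k$ is a hyperbolic saddle with a stable manifold of codimension one, and both of its unstable branches run along $E$ to the sink $\Sp$. Consequently, every point near $p_k$ lies on the local stable manifold or converges to $\Sp$, and every point near $E$ converges to $\Sp$ or to some $p_k$. These properties persist, with fixed neighborhoods, for equivariant fields that are $C^1$ close to $f$. They therefore hold for $Y^+$ and $-Y^-$, whose saddles we again call $p_k$.

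In particular, $\Wu(\Sp)$ is dense in the open set of points whose backward $Y^-$-trajectory tends to $E$. Since $\CIR\subset\Ws(\Dp)$ by~\eqref{eq:descent}, this proves~(i).

For~(ii), first consider $f$. Its two-dimensional strong unstable manifold at $\Dp$ lies in $\Mob$, because $f\Xi=0$. By Lemmas~\ref{lem:f} and~\ref{lem:cross}, each trajectory in $\Mob\smallsetminus\{\Dp\}$ has $L\to\infty$ and tends to $E$. The tangent planes of $\Mob$ are spanned by the M\"obius fields $(\cos\theta_j)_j$ and $(\sin\theta_j)_j$. At $p_k$ these fields span the direction of the edge. So near $p_k$ one of them is uniformly transverse to the local stable manifold.

Local strong unstable manifolds depend continuously, in the $C^1$ topology, on the vector field~\cite[\S5]{HPS}. For $Y^+$ the strong unstable manifold is $\Wu(\Dp)$. For $f$, each point of a compact fundamental domain of this manifold is carried in finite time close to $\Sp$ or to some $p_k$. By compactness, for small $r$ every $Y^+$-trajectory in $\Wu(\Dp)\smallsetminus\{\Dp\}$ therefore tends to $\Sp$ or to some $p_k$, and $\Wu(\Dp)$ is transverse to each $\Ws(p_k)$. Hence $\Wu(\Dp)\cap\Ws(\Sp)$ is dense in $\Wu(\Dp)$.

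If $\Wu(\Dp)$ met no $\Ws(p_k)$, the connected set $\Wu(\Dp)\smallsetminus\{\Dp\}$ would converge to a single vertex of the simplex. This contradicts the cyclic symmetry of the gaps. By the same symmetry $\Wu(\Dp)$ meets every $\Ws(p_k)$. The inclination lemma~\cite{PdM} now shows that its closure contains every $\Wu(p_k)$, and thus $E$.
\end{proof}

Lemmas~\ref{lem:local} and~\ref{lem:conn} prove the following result.

\begin{thm}\label{thm:exist}
Let $N\geq2$ and $0<K^-<K^+$. For all sufficiently small $r>0$, the network~\eqref{eq:net} with coupling functions~\eqref{eq:coupling} has a robust heteroclinic cycle
\[\Cyc_N=(\DSS,\DDS,\SDS,\mathrm{SDD},\mathrm{SSD},\mathrm{DSD})\]
between invariant sets with localized frequency synchrony.
\end{thm}

\section{Almost Global Attraction}\label{sec:attr}

We first derive one inequality that holds along almost every trajectory. The rest of the section is deterministic: it shows that every trajectory satisfying this inequality converges to the cycle.

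\subsection{A volume estimate}

\begin{lem}\label{lem:vol}
For almost every initial condition in $\CIR^3$ and all large $t$,
\begin{equation}\label{eq:vol}
\sum_\sigma s_\sigma(t)+\int_0^t\Big(\kappa Q+r\sum_\sigma q_\sigma\Big)\leq Cr^3t.
\end{equation}
\end{lem}

\begin{proof}
Let $X$ be the vector field~\eqref{eq:red} and $\Phi_t$ its flow. Since $a_\sigma$ does not depend on $\psi_\sigma$, Lemma~\ref{lem:f} and~\eqref{eq:sums} give
\[\dv X+(N-1)\sum_\sigma\dot L_\sigma=\kappa Q+r\sum_\sigma q_\sigma+O(r^3).\]
Put $F=\sum_\sigma(NL_\sigma-d_\sigma)$ and $A_t=F\circ\Phi_t+\log\det\mathrm d\Phi_t$. Then the left side of~\eqref{eq:vol} equals $A_t-(N-1)\sum_\sigma L_\sigma(0)+O(r^3t)$.

For one population, $e^{NL-d}$ is a constant multiple of $\sqrt u/\prod_k\sin(\Delta_k/2)$. Where $\Delta_N$ is the largest gap we have $\sqrt u\leq C\sin(\Delta_N/2)$, so that $e^{NL-d}\leq C/(\Delta_1\dotsm\Delta_{N-1})$. If $L\leq\ell$, then all gaps are at least $be^{-N\ell}$. Hence
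\[\int_{\{L\leq\ell\}}e^{NL-d}\leq C(1+\ell)^{N-1}.\]
Let $\mathcal K_\ell=\{\max_\sigma L_\sigma\leq\ell\}$. As $\Phi_m(\mathcal K_\ell)\subset\mathcal K_{\ell+Cm}$, a change of variables yields
\[\int_{\mathcal K_\ell}e^{A_m}=\int_{\Phi_m(\mathcal K_\ell)}e^F\leq C(1+\ell+m)^{3N-3}.\]
By Markov's inequality and the Borel--Cantelli lemma, almost every point of $\mathcal K_\ell$ has $A_m\leq3N\log m$ for all large integers $m$. Since $\dot A_t$ is bounded and $\ell$ is arbitrary, the claim follows.
\end{proof}

For the rest of this section we fix a trajectory that satisfies~\eqref{eq:vol} for large $t$. As $q$ is bounded, $\sum_\sigma s_\sigma(t)+\kappa\int_0^tQ\leq Crt$. By~\eqref{eq:sums} and~\eqref{eq:Ldot}, $\sum_\sigma\dot L_\sigma=\kappa(U-Q)+O(r)$. Since $d=L-s$ and $s\geq-C$, we obtain for large $t$
\begin{equation}\label{eq:AB}
\int_0^tQ\leq Crt,\qquad \sum_\sigma d_\sigma(t)\geq\kappa\int_0^tU-Crt.
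\end{equation}
The second bound says nothing about a trajectory that stays near $\SSS$, so that case needs a finer argument.

\begin{lem}\label{lem:depth}
We have $\sum_\sigma d_\sigma(t)\to\infty$, that is, $\min_\sigma u_\sigma(t)\to0$.
\end{lem}

\begin{proof}
Put $U_*=3r\beta/\kappa$ and $\Lambda=\sum_\sigma L_\sigma+3\log\frac U{U+U_*}$. By~\eqref{eq:sums} and~\eqref{eq:ddot},
\[\dot U/U=2r\beta-2\kappa Q/U+O\big((U+r)\sqrt U+r^3\big).\]
Together with~\eqref{eq:Ldot} this gives $\dot\Lambda=\kappa(B-Q)+O(r\sqrt U+r^3)$, where
\[B=\frac{(U-U_*)^2}{U+U_*}+\frac{2U_*(U^2-3Q)}{U(U+U_*)}.\]
Both terms of $B$ are nonnegative. If $U\notin[U_*/2,2U_*]$, the first is at least $(U+U_*)/9$. Otherwise, either $Q\leq U^2/6$ and the second is at least $2(U+U_*)/9$, or $Q>U^2/6$ and $Q/U_*\geq(U+U_*)/36$. In all cases
\[B+Q/U_*\geq(U+U_*)/36.\]

By Lemma~\ref{lem:H}(iii) there is a constant $U_0>0$ such that $\sum_\sigma q_\sigma\geq0$ if $U\leq U_0$. If $U>U_0$, then $B\geq U_0/9$. Thus $\sum_\sigma q_\sigma\geq-CB$ everywhere. Let $\lambda=1+\eps/U_*$, so that $\lambda r=r+\eps\kappa/(3\beta)$. Choose $\eps\in(0,1]$, independently of $r$, so small that $\lambda r\sum_\sigma q_\sigma\geq-\kappa B/2$. Then
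\[\dot\Lambda+\lambda\Big(\kappa Q+r\sum_\sigma q_\sigma\Big)\geq\frac{\kappa\eps}{72}(U+U_*)-C(r\sqrt U+r^3)\geq br,\]
because $r\sqrt U\leq\sqrt r\,(U+r)$. Integrate this and use~\eqref{eq:vol} and $\Lambda\leq\sum_\sigma(d_\sigma+s_\sigma)$ to obtain
\[\sum_\sigma d_\sigma(t)\geq(br-C\lambda r^3)t+(\lambda-1)\sum_\sigma s_\sigma(t)+\Lambda(0).\]
The right side tends to infinity, since $\lambda r^3=O(r^2)$ and $s\geq-C$.
\end{proof}

\subsection{Sequential switching}

Fix $u_0>0$ so small that both factors $1+O(\sqrt{u_\sigma})$ in~\eqref{eq:ddot} lie in $[\frac12,2]$ for $u_\sigma\leq2u_0$. Call a population \emph{active} if $u\geq u_0$ and \emph{dormant} if $u\leq r^3$. For $0<u_\sigma\leq2u_0$ we have
\begin{align}
\dot d_\sigma&\leq-\tfrac12K^-u_{\sigma-1}-\tfrac14r\beta&&\text{if $\sigma+1$ is dormant,}\label{eq:R1}\\
\dot d_\sigma&\geq\tfrac14K^+u_0&&\text{if $\sigma+1$ is active and $\sigma-1$ is dormant.}\label{eq:R2}
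\end{align}
Under either rule, a population crosses the range $r^3\leq u\leq u_0$ within the time $T_r=6\log(1/r)/(r\beta)$. From now on, integers $n$ used as population indices are read modulo~$3$.

\begin{lem}\label{lem:switch}
There are times $t_n\to\infty$ such that for large $n$:
\begin{enumerate}[(i)]
\item $u_n(t_n)=r^3$, and $u_n\geq r^3\geq u_{n+1}$ on $[t_n,t_{n+1}]$. Population $n$ is active on $[t_n+T_r,t_{n+1}]$.
\item $t_{n+1}\geq(1+b)t_n$.
\item There is $t_n'\in[t_n+T_r,t_n+Crt_n]$ such that population $n-1$ is dormant on $J_n=[t_n',t_{n+1}]$.
\item $d_{n+1}(t)\geq b(t_{n+1}-t)$ on $[t_n,t_{n+1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:R1}, the populations cannot all stay dormant. So the $\omega$-limit set contains a point $y\neq\SSS$. By Lemma~\ref{lem:depth}, $u_\sigma(y)>0=u_{\sigma+1}(y)$ for some $\sigma$. Along the trajectory of $y$, rule~\eqref{eq:R1} gives $u_\sigma>u_0$ eventually. Hence there are arbitrarily large times at which $\sigma$ is active and $u_{\sigma+1}<r^3$.

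From such a time on, $\sigma$ stays active as long as $\sigma+1$ is dormant, by~\eqref{eq:R1}. Meanwhile
\[\dot d_{\sigma+1}\leq2K^+u_{\sigma-1}-\tfrac12K^-u_0\leq2K^+Q/u_0-\tfrac12K^-u_0.\]
By~\eqref{eq:AB} this cannot go on forever. Let $t_n$, with $n\equiv\sigma+1$, be the first time at which $u_{\sigma+1}=r^3$. At that time $d_{n-1}$ and $d_n$ are at most $\frac32\log(1/r)$. By Lemma~\ref{lem:depth}, $d_{n+1}(t_n)$ is therefore large, and population $n+1$ stays dormant for longer than $T_r$. By~\eqref{eq:R1}, population $n$ is active at time $t_n+T_r$, and we can repeat the argument. This defines the $t_n$, proves~(i), and shows that $t_{n+1}-t_n\to\infty$.

It follows that $\int_0^tU\geq u_0t/2$ for large $t$. By~\eqref{eq:AB}, $d_{n+1}(t_n)\geq bt_n$. As $\dot d_{n+1}$ is bounded, (ii) follows.

If population $n-1$ is active throughout $[t_n+T_r,t]$ and $t\le t_{n+1}$, then $u_0^2(t-t_n-T_r)\leq Crt$ by~\eqref{eq:AB}. So $u_{n-1}<u_0$ at some time in $[t_n+T_r,t_n+Crt_n]$. From then until $t_{n+1}$, rule~\eqref{eq:R2} applies to population $n-1$. This proves~(iii).

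On $J_n$, rule~\eqref{eq:R1} gives $\dot d_{n+1}\leq-\frac12K^-u_0$. On $[t_n,t_n']$, the function $d_{n+1}$ changes by $O(rt_n)$. With~(ii) this proves~(iv).
\end{proof}

Next we show that the active population has time to reach the splay state. This is where the value of $\delta$ is used.

\begin{lem}\label{lem:splay}
For large $n$,
\[L_n(t_n)\leq3N^2rt_n,\qquad t_{n+1}-t_n\geq\mu t_{n+1},\qquad L_n(t_{n+1})\leq\gamma e^{-\mu rt_{n+1}/4}.\]
\end{lem}

\begin{proof}
On $J_n$ we have $a_n=O(r^3)$. By Lemma~\ref{lem:H}(i), each gap $\Delta_k\leq\pi/N$ of population $n$ satisfies $\dot\Delta_k\geq r\Delta_k/2$ there. Choose $\delta_1\leq\delta/(2N)$ so small that a population with $N-1$ gaps below $\delta_1$ is not active. Each gap spends a time $O(1/r)$ in $[\delta_1,\pi/N]$ during $J_n$. At all other times in $J_n$, population $n$ is separated while the other two are dormant. By Lemma~\ref{lem:switch}(ii) and~(iii), such times fill $[0,t]$ up to a set of length $O(rt)$ for large $t$. Lemma~\ref{lem:H}(iii) and~(iv) therefore give
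\[\int_0^t\sum_\sigma q_\sigma\geq-(2N^2+Cr)t,\qquad\int_0^tU\geq(4N^{-4}-Cr)t.\]

The first inequality and~\eqref{eq:vol} yield $s_n(t_n)\leq(2N^2+Cr)rt_n$. As $d_n(t_n)$ does not depend on $n$, the first claim follows. The second inequality and~\eqref{eq:AB} yield $d_{n+1}(t_n)-d_{n+1}(t_{n+1})\geq3\kappa N^{-4}t_n$. A dormant population has $\dot d\geq-3K^-$. Thus $t_{n+1}-t_n\geq\kappa t_n/(N^4K^-)$, which implies the second claim.

Finally, \eqref{eq:descent} holds for population $n$ on $[t_n,t_{n+1}]$. It gives $L_n\leq\gamma$ after a time of at most $6N^2t_n/\gamma=\mu t_n/2$. For the remaining time, which is at least $\mu t_{n+1}/2$, the function $L_n$ decays at rate at least $r/2$.
\end{proof}

\subsection{Transitions between the saddles}

A population that leaves $\Dp$ keeps its cross-ratios bounded until it next leaves $\Sp$.

\begin{lem}\label{lem:escape}
Let $N\geq3$. There is $\eps>0$ such that for large $n$:
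\begin{enumerate}[(i)]
\item $|\Xi_n|\leq\frac32$ on $[t_{n+1},t_{n+3}]$.
\item Once $L_n\geq\eps$ in $[t_{n+1},t_{n+2}]$, we have $\dot L_n\geq b$ for the rest of that interval.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:RL} and~\eqref{eq:Lup}, $\dot L_n\leq CL_n$. So Lemma~\ref{lem:splay} gives $L_n\leq r$ on $[t_{n+1},t_{n+1}+T_r]$. On the rest of $[t_{n+1},t_{n+2}]$ we have $a_n\geq K^+u_0/2$.

Let $\eps$ be small. While $L_n\leq\eps$ we have $Hx=-x$, and hence
\[\dot\Xi_n=-r\Xi_n+O(r|x|^2+r^3).\]
Thus $|\Xi_n|\leq C_1\eps$ until $L_n$ first reaches $\eps$. Here $C_1$ does not depend on $\eps$, and $r$ is small in terms of $\eps$.

We claim that $R\geq\eps$ on the set $\mathcal R_\eps=\{|\Xi|\leq2C_1\eps,\ L\geq\eps\}$ if $\eps$ is small enough. Otherwise there are points of $\mathcal R_\eps$ with $R<\eps$ for a sequence $\eps\to0$. Since $R\geq\frac13$ on $E$, Lemma~\ref{lem:cross}(ii) shows that $L$ is bounded along them. By Lemma~\ref{lem:cross}(iii) they converge to $\Dp$ and satisfy $\eps\leq L\leq C|x|^2\leq C\eps^2$, a contradiction. Fix such an $\eps$ with $2C_1\eps\leq1$.

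While $\psi_n\in\mathcal R_\eps$ and $t\leq t_{n+2}$, we have $\dot L_n\geq K^+u_0\eps^2/2-Cr\geq b$. By Lemma~\ref{lem:cross}, $|\dot\Xi_n|\leq Cre^{-L_n/2}$, so $\Xi_n$ changes by $O(r)$ in total. Hence $\psi_n$ cannot leave $\mathcal R_\eps$ before $t_{n+2}$. This proves~(ii) and gives $|\Xi_n|\leq1$ on $[t_{n+1},t_{n+2}]$.

On $[t_{n+2},t_{n+3}]$ we have $|\dot\Xi_n|\leq Cre^{-d_n}$, because $\Sp\in E$. By Lemma~\ref{lem:switch}(iv), the total change is again $O(r)$.
\end{proof}

On its way back to $\Dp$, a population may linger near one of the saddles $p_k$. If its predecessor left $\Dp$ during that time, the trajectory would stray from the cycle. The value of $c$ rules this out, since it places the $p_k$ so close to $\Sp$ that they hardly act on the predecessor.

\begin{lem}\label{lem:transit}
For large $n$ there are times $\hat t_n\in[t_n,t_n+Crt_n]$ such that $L_n(\hat t_n)$ is bounded in $n$ and, with $t_n^*=\hat t_n+\sqrt{t_n}$,
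\[\max_{[t_n,t_n^*]}L_{n-1}\to0\qquad\text{as }n\to\infty.\]
If $N\geq3$, then $|\Xi_n|\leq2$ on $[t_{n-1},\hat t_n]$.
\end{lem}

\begin{proof}
By~\eqref{eq:RL}, \eqref{eq:Lup} and Lemma~\ref{lem:splay}, for $t\geq t_n$,
\begin{equation}\label{eq:stay}
\log L_{n-1}(t)\leq\log\gamma-\tfrac14\mu rt_n+8N^2K^+\int_{t_n}^tu_n.
\end{equation}
For $N=2$ we have $L=d$, and we can take $\hat t_n=t_n$.

Let $N\geq3$ and $I=\{\chi:\sin\frac\chi2\geq6/c\}$. By~\eqref{eq:edge}, on $E$ we have $f\chi<0$ for $\chi\in I$, and $u\leq36/c^2$ for $\chi\notin I$. Choose a neighborhood of $E$ on which $R^2\geq\frac1{10}$ and whose part in $\{u\geq u_0\}$ consists of $N$ disjoint tubes, one around each edge. On each tube, extend $\chi$ as the gap preceding the single oscillator. If the neighborhood is thin enough, then on the tubes
\[f\chi\leq-b\quad\text{for }\chi\in I,\qquad u\leq40/c^2\quad\text{for }\chi\notin I.\]
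By Lemma~\ref{lem:cross}(ii), the neighborhood contains $\{|\Xi|\leq2,\ L\geq L_*\}$ for some constant $L_*$.

At time $t_n$ we have $L_n\geq d_n-C>L_*$. Also $|\Xi_n|\leq\frac32$ on $[t_{n-1},t_n]$ by Lemma~\ref{lem:escape}, and $u_{n-1}(t_n)\to1$. Let $\hat t_n$ be the first time after $t_n$ at which
\[L_n=L_*,\qquad|\Xi_n|=2,\qquad u_{n-1}=\tfrac12,\qquad\text{or}\qquad t=t_{n+1}.\]
On $[t_n,\hat t_n]$ we have $a_n\leq-K^-/3$, and so $\dot L_n\leq-K^-/30$. By Lemma~\ref{lem:splay},
\[\hat t_n-t_n\leq90N^2rt_n/K^-.\]
This excludes the fourth alternative. As $|\dot\Xi_n|\leq Cre^{-L_n/2}$, the vector $\Xi_n$ changes by $O(r)$, which excludes the second.

Between $t_n+T_r$ and $\hat t_n$, population $n$ stays in one tube, and $\dot\chi=a_nf\chi+O(r)\geq b$ whenever $\chi\in I$. So $\chi$ spends a bounded time in $I$. By~\eqref{eq:const},
\[8N^2K^+\int_{t_n}^{t_n^*}u_n\leq8N^2K^+\cdot\frac{40}{c^2}\cdot\frac{90N^2rt_n}{K^-}+o(t_n)\leq\frac{\mu rt_n}{16}+o(t_n).\]
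By~\eqref{eq:stay}, $L_{n-1}\to0$ uniformly on $[t_n,t_n^*]$. This excludes the third alternative, and therefore $L_n(\hat t_n)=L_*$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $N\geq2$ and $0<K^-<K^+$. There is $r_0>0$ such that the following holds for $0<r<r_0$, for the network~\eqref{eq:net} with coupling functions~\eqref{eq:coupling} and for all its smooth $(\Sn\times\Tor)^3$-equivariant perturbations of $C^2$ norm at most $r^3$.
\begin{enumerate}[(a)]
\item The heteroclinic cycle $\Cyc_N$ is almost globally attracting.
\item For almost every initial condition, the populations desynchronize in cyclic order at times $t_n\to\infty$, and for large $n$
\[\frac{t_{n+2}-t_{n+1}}{t_{n+1}-t_n}=\frac{K^+}{K^-}+O(r).\]
\item For almost every initial condition, no oscillator has an asymptotic average frequency.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:vol}, it suffices to consider the trajectory $\psi(t)$ fixed above. By~\eqref{eq:descent} and Lemma~\ref{lem:transit},
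\begin{equation}\label{eq:arrive}
\psi_n(t)\to\Dp\qquad\text{as }t-\hat t_n\to\infty\text{ with }t\leq t_{n+1}.
\end{equation}
For~(a) we treat the indices $n\equiv2$; the other residues are handled in the same way.

At the times $t_n^*$ the first two populations tend to $\Dp$. By Lemma~\ref{lem:depth}, $\psi(t_n^*)\to\DDS$. By~\eqref{eq:R2}, \eqref{eq:arrive} and Lemma~\ref{lem:switch}(iv), $\psi(t_{n+1}-\sqrt{t_n})\to\SDS$. So the $\omega$-limit set contains all six saddles.

Now let $y=(y_1,y_2,y_3)$ be a limit of $\psi(\bar t_n)$, where $\bar t_n\in[t_n,t_{n+1}]$. We must show that $y\in\overline{\Hf(\Cyc_N)}$, and we pass to subsequences freely. There are three cases.

\emph{Case 1: $\bar t_n\leq t_n^*$.} By Lemma~\ref{lem:transit}, $y_1=\Dp$. Since $u(y_2)\geq r^3$, Lemma~\ref{lem:depth} gives $y_3=\Sp$. Thus $y\in\DpS$, which suffices if $N=2$ or $y_2=\Dp$. Otherwise $\bar t_n-\hat t_n$ is bounded above, by~\eqref{eq:arrive}. By Lemmas~\ref{lem:transit} and~\ref{lem:cross}(ii), the backward $Y^-$-trajectory of $y_2$ eventually satisfies $\dist(\cdot,E)\leq Ce^{-L/2}$, where $e^{-L/2}=0$ on the boundary of $\CIR$. By~\eqref{eq:descent}, $e^{-L/2}\to0$ along this backward trajectory. So it tends to $E$, and Lemma~\ref{lem:conn}(i) applies.

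\emph{Case 2: $\bar t_n>t_n^*$ and $y_3\neq\Sp$.} Here $y_2=\Dp$, and hence $y_1=\Sp$ by Lemma~\ref{lem:depth}. Thus $y\in\Sp\Dp\psi$, which suffices if $N=2$. As $u(y_3)\leq r^3$, rule~\eqref{eq:R1} shows that the backward trajectory of $y$ tends to $\SDS$. Lemma~\ref{lem:conn}(i) applies on $\Sp\Dp\psi$.

\emph{Case 3: $\bar t_n>t_n^*$ and $y_3=\Sp$.} Here $y\in\pDS$, which again suffices if $N=2$. For $N\geq3$, by Lemma~\ref{lem:conn}(ii) it is enough to show that $y_1\in\Wu(\Dp)\cup E$. Take a compact neighborhood $\mathcal U$ of $\DDS$ such that every backward trajectory contained in $\mathcal U$ lies in $\Wu(\DDS)$. Let $\tilde t_n$ be the first time after $t_n^*$ at which $\psi$ reaches $\partial\mathcal U$. Any limit of points $\psi(t)$ with $t\in[t_n^*,\tilde t_n]$ lies in $\Wu(\DDS)$: it is $\DDS$ if $t-t_n^*$ is bounded, and otherwise its backward trajectory stays in $\mathcal U$. Consequently $y\in\Wu(\DDS)$ if $\bar t_n-\tilde t_n$ is bounded above. Suppose instead that $\bar t_n-\tilde t_n\to\infty$. The points $\psi(\tilde t_n)$ converge to a point of $\Wu(\DDS)\smallsetminus\{\DDS\}$, along whose trajectory $L_1\to\infty$ by Lemma~\ref{lem:conn}(ii). So $L_1\geq\eps$ at a bounded time after $\tilde t_n$. Lemma~\ref{lem:escape} gives $L_1(\bar t_n)\to\infty$ with $|\Xi_1(\bar t_n)|\leq2$. Hence $y_1\in E$ by Lemma~\ref{lem:cross}(ii). This proves~(a).

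For~(b), put $\tau_n=t_{n+1}-t_n$. By Lemma~\ref{lem:switch}(iii) and~\eqref{eq:arrive}, outside a subset of $[t_n,t_{n+1}]$ of length $O(rt_n)$ the trajectory is within $O(r)$ of the saddle at which only population $n$ is at $\Dp$. At these times $\dot d_{n-1}=K^++O(r)$ and $\dot d_{n+1}=-K^-+O(r)$. The values of $d_{n-1}=d_{n+2}$ at $t_n$ and at $t_{n+2}$ are bounded in $n$. With Lemma~\ref{lem:splay} we obtain
\[K^+\tau_n-K^-\tau_{n+1}=O(rt_{n+2})=O(r\tau_{n+1}),\]
which is~(b).

Finally, suppose that $\theta_{\sigma,k}(t)/t$ converges. Since $\tau_n\geq\mu t_{n+1}$, the means of $\dot\theta_{\sigma,k}$ over $[t_n,t_{n+1}]$ converge as well. By~\eqref{eq:freq}, these means equal $\omega\pm\frac{N-1}NcK^\pm+O(r)$ for $n\equiv\sigma\pm1$. This contradiction proves~(c).
\end{proof}

Part~(c) is an instance of the familiar failure of time averages to converge near an attracting heteroclinic cycle~\cite{Ga}. By robustness, $h$ can be replaced by a trigonometric polynomial in Theorems~\ref{thm:exist} and~\ref{thm:main}.

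\begin{rem}
For $N\geq3$ the set $\overline{\Hf(\Cyc_N)}$ is not Lyapunov stable. It contains the equilibria $(\Dp,p_k,\Sp)$, where $a_1=K^+u(p_k)\geq b$. There the first population is linearly unstable, so the unstable manifolds of these equilibria leave the six invariant subspaces. The theorem shows that almost every trajectory eventually stops using these exits.
\end{rem}

\section{Equal Coupling Strengths and Dissipativity}\label{sec:sharp}

We now allow arbitrary coupling functions. We consider cycles that are transversally stable at their saddles, as are ours and those of the main theorems of~\cite{Bick19}.

\begin{prop}\label{prop:sharp}
Let $0<K^-\leq K^+$. Suppose that~\eqref{eq:net} has the heteroclinic cycle $\Cyc_N$, with $\Wu(\DSS)\subset\DpS$ and $\Wu(\DDS)\subset\pDS$. If $\Cyc_N$ is almost globally attracting, then $K^-<K^+$ and
\[\nu(\DSS)\,\nu(\DDS)\leq\Big(\frac{K^+}{K^-}-1\Big)^2.\]
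In particular, $\Cyc_N$ is not dissipative if $K^+\leq2K^-$.
\end{prop}

\begin{proof}
Neither $\SSS$ nor $\DDD$ can be a sink, since the basin of a sink is open and disjoint from $\overline{\Hf(\Cyc_N)}$.

At an equilibrium in $\{\Sp,\Dp\}^3$, define $a_\sigma$ as in~\eqref{eq:red}. The Jacobian is block diagonal, and the block of population $\sigma$ is that of a single population with coupling function
\[g_2+\kappa G_4(\Sp;\cdot)+a_\sigma\big(G_4(\Dp;\cdot)-G_4(\Sp;\cdot)\big).\]
At $\Sp$ this block is a scalar $\alpha-\lambda a_\sigma$. At $\Dp$ it is circulant, and the real part of its eigenvalue on the Fourier mode $m$ has the form $\alpha_m+\lambda_ma_\sigma$.

At $\SSS$ all $a_\sigma$ vanish, so $\alpha\geq0$. The third population is stable at $\DDS$, so $\alpha-\lambda\kappa<0$. Hence $\kappa>0$ and $\lambda>0$. It follows that $\DDS$ has a contraction rate of at most $\lambda\kappa$, and $\DSS$ has the expansion rate $\alpha+\lambda K^-\geq\lambda K^-$.

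At $\DDD$ all $a_\sigma$ equal $\kappa$, so $\alpha_m+\lambda_m\kappa\geq0$ for some $m$. The first population is stable at $\DSS$, so $\alpha_m<0$, and thus $\lambda_m>0$. It follows that $\DSS$ has a contraction rate of at most $\lambda_m\kappa$, and $\DDS$ has the expansion rate $\alpha_m+\lambda_mK^+\geq\lambda_mK^-$. Therefore
\[\nu(\DSS)\,\nu(\DDS)\leq\frac{\lambda_m\kappa}{\lambda K^-}\cdot\frac{\lambda\kappa}{\lambda_mK^-}.\qedhere\]
\end{proof}

\section{Discussion and Conclusions}\label{sec:disc}

Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} give a dichotomy for every $N\geq2$. Up to the direction of travel, the network~\eqref{eq:net} admits coupling functions for which $\Cyc_N$ is transversally stable at its saddles and almost globally attracting if and only if $K^-\neq K^+$. Our cycles have saddle values $O(r)$ and are far from dissipative. Their attraction comes from the synchronized populations, which approach $\Sp$ at rate about $K^+$ during one switching interval and recede at rate about $K^-$ during the next.

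Several questions are not settled here. We make no claim about local attraction for $K^-=K^+$ and $N\geq3$, and in particular none about the specific coupling functions of~\cite{Bick19}. The constants~\eqref{eq:const} are not optimized, $r_0$ is not explicit, and all of them depend on $N$. The argument therefore does not reach the mean-field limit of~\cite{BBK}. Finally, the identities~\eqref{eq:sums} hold on rings with any number of populations, but on longer rings populations that are not adjacent can be active together. It would be interesting to know which itineraries are typical there.

\end{document}
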